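# The effective size of a fluctuating structured population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an individual-based population with finitely many classes, whose demographic rates may vary in an arbitrary way, for instance through cycles, chaos or a random environment. While the population stays large, its neutral fractions follow a Wright–Fisher diffusion with an explicit clock. This gives a formula for the effective population size that requires no ecological equilibrium. For regulated populations in a Markovian environment, we find exactly when the formula fails. An exponent $\gamma$, computed from the growth at low density, separates three regimes in which the effective size has order $N$, $N/\log N$ and $N^\gamma$. In the last regime the genealogy has multiple mergers, caused by bottlenecks that the dynamics itself produces. We also classify consistent and exchangeable diffusions, answering a question of Forien, Schertzer, Talyigás and Tourniaire.

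## 1 Introduction and main results

### 1.1 Effective population size away from equilibrium

In the Wright–Fisher model of size $N$, the frequencies of $K$ neutral alleles converge on the time scale $N$ to the diffusion with generator
$$\frac12\sum_{k,l}(\delta_{kl}x_k-x_kx_l)\,\partial_k\partial_l ,$$
and the genealogy of a sample converges to Kingman's coalescent. Another population has effective size $N_e$ if it has the same limits on the time scale $N_e$. Whether such a number exists, and how it follows from the ecology, is an old question [23].

Class structure and fluctuations in size are well understood separately, provided the sizes are prescribed. Structure is handled by a separation of time scales [19]. Fluctuations lead to Wright's harmonic mean [26], see [13, 14]. Formulas combining the two were derived heuristically in [5, 25]. Prescribed bottlenecks are known to create multiple mergers [2, 11].

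Less is known when the sizes result from the births and deaths themselves. Forien, Schertzer, Talyigás and Tourniaire [8] obtained a formula for $N_e$ for a structured diffusion near a stable equilibrium, using neutral fractions and Katzenberger's theorem [15]. Individual-based models without classes are treated in [1, 9], again near an equilibrium. In a random environment, the time to extinction can be a mere power of the carrying capacity [18, 20]. To our knowledge, the genealogy in that regime has not been identified.

This article removes the equilibrium hypothesis and describes what happens when bottlenecks become frequent. We work with the individual-based model that underlies the diffusion of [8, Section 2.1].

### 1.2 Neutral fractions in a changing ecology

Let $E$ be a finite set of classes. We write $|y|$ for the $\ell^1$ norm, $\delta_z$ for the basis vectors and $\mathbf 1$ for the vector of ones. For each $N$, the vector $V_t\in\mathbb N_0^E$ counts the individuals in each class.

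An event $(z,\ell)$ replaces one individual of class $z$ by a litter $\ell\in\mathbb N_0^E$, taken from a fixed finite set. Thus $\ell=0$ is a death, $\ell=\delta_x$ a migration and $\ell=\delta_z+\delta_x$ a birth. Events occur one at a time, with intensity $V_{t-}(z)\rho_t(z,\ell)$ in some filtration $(\mathcal G_t)$. We call $\mathcal G=\mathcal G_\infty$ the *ecology*. It may include the weather, other species and any feedback from the population.

Neutrality means that the replaced individual is chosen uniformly in its class, independently of $\mathcal G$ and of earlier choices. Let $\mathcal F_t$ be generated by $\mathcal G_t$ and the choices made up to time $t$.

Individuals carry heritable labels in $[K]$. The neutral fraction $U^k_t\in\mathbb N_0^E$ counts those with label $k$. For a uniform sample of $n$ individuals at time $T$, let $\Pi_T(s)$ be the partition of $[n]$ according to their ancestors at time $s$. The mean matrix is
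$$F_t(x,z)=\sum_\ell\rho_t(z,\ell)(\ell_x-\delta_{xz}).$$

**Assumption 1 (Bounded rates and irreducibility).** There are constants $c,C>0$ such that $\rho_t\le C$ and $\rho_t(z,0)\ge c$. Moreover, $F_t(x,z)\ge c$ along the edges $z\to x$ of a fixed strongly connected graph on $E$.

**Assumption 2 (Large population).** The vector $V_0$ is deterministic, with $\min_xV_0(x)\ge c|V_0|$. For some deterministic times $T_N$, we have $\inf_{t\le T_N}|V_t|\to\infty$ in probability, and $\int_0^{T_N}dt/|V_t|$ is tight.

Let $\Phi_{s,t}$ be the propagator of $\dot y=F_ty$. Following the idea of a time-dependent reproductive value [24], put
$$h_t=\frac{\Phi_{t,T_N}^*\mathbf 1}{\langle V_t,\Phi_{t,T_N}^*\mathbf 1\rangle},\qquad Q(v,\rho,h)=\sum_{z,\ell}v_z\,\rho(z,\ell)\langle \ell-\delta_z,h\rangle^2,\qquad \tau_t=\int_0^tQ(V_s,\rho_s,h_s)\,ds. \tag{1}$$

Our first theorem needs nothing more. To compute the clock $\tau$, we specialize the model.

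**Assumption 3 (Density dependence).** We have $\rho_t(z,\ell)=\rho(\xi_t,V_{t-}/N;z,\ell)$, where $\xi$ is an autonomous irreducible Markov chain on a finite set $S$, possibly a singleton. The rates are Lipschitz in $v$. Litters with $|\ell|\ge2$ have rate zero when $|v|\ge R$. Finally, $V_0/N$ converges to a vector with positive entries.

As $N\to\infty$, the pair $(\xi,V/N)$ follows the *limiting dynamics* $\dot v=F(\xi_t,v)v$. Along this dynamics, define $h_0$ as in (1), with $v_0$ in place of $V_0$ and the horizon sent to infinity. Set
$$\bar Q(i,v)=\mathbb E_{i,v}\big[Q(v,\rho(i,v;\cdot),h_0)\big],\qquad \Sigma^2(\pi)=\int\bar Q\,d\pi. \tag{2}$$

Bottlenecks are governed by the linear equation $\dot Y=A(\xi_t)Y$, where $A(i)=F(i,0)$. Let $\Phi^0_t$ be its propagator, and define
$$\lambda(p)=\lim_{t\to\infty}\frac1t\log\mathbb E\|\Phi_t^0\|^{-p},\qquad \gamma=\sup\{p>0:\lambda(p)<0\}. \tag{3}$$

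**Assumption 4 (Persistence and competition).** We have $\lambda(p)<0$ for some $p>0$, and $F(i,v)\le A(i)$ entrywise. The limiting dynamics has a unique invariant law $\pi$ on $S\times\{v\neq0\}$.

### 1.3 Main results

**Theorem 1.** Let Assumptions 1 and 2 hold, fix any initial labelling, and let $r_N\to\infty$. Given $\mathcal G$, let $X$ be a Wright–Fisher diffusion started from $(\langle U^k_0,h_0\rangle)_k$, and let $\mathcal K$ be Kingman's coalescent on $[n]$.

(a) The conditional laws given $\mathcal G$ of
$$\big(U_t^k(x)/V_t(x)\big)_{x,k}\quad\text{and}\quad\big(X^k_{\tau_t}\big)_{x,k},\qquad t\in[r_N,T_N],$$
are asymptotically equal. That is, their bounded Lipschitz distance for the uniform norm tends to zero in probability.

(b) The same holds for $(\Pi_{T_N}(s_i))_{i\le j}$ and $(\mathcal K(\tau_{T_N}-\tau_{s_i}))_{i\le j}$, for any deterministic $s_1,\dots,s_j\in[0,T_N]$, which may depend on $N$.

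No stability, recurrence or Markov property is assumed. An effective size exists whenever the clock is asymptotically linear.

**Theorem 2.** Let Assumptions 1 and 3 hold. Suppose that, for every $t>0$:

1. $\inf_{s\le Nt}|V_s|\to\infty$ in probability;
2. $\int_0^{Nt}\mathbf 1_{\{|V_s|<\varepsilon N\}}\,ds/|V_s|\to0$ in probability, as $N\to\infty$ and then $\varepsilon\to0$;
3. the occupation measure of $(\xi,V/N)$ on $[0,Nt]$ converges in probability to a law $\pi$.

Then Theorem 1 applies with $T_N=NT$, and $\tau_{Nt}\to\Sigma^2(\pi)t$ in probability for $t\le T$. Hence
$$N_e=N/\Sigma^2(\pi).$$

To state the next result we need some notation. When $\gamma<\infty$, Lemma 9 provides a positive function $e(i,y)$, homogeneous of degree $-\gamma$, such that $e(\xi_t,Y_t)$ is a martingale. For $\gamma\le1$, set
$$\chi(i,v)=\big\langle (F(i,v)-A(i))v,\nabla e(i,v)\big\rangle,\qquad J=\int\chi\,d\pi. \tag{4}$$

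The *linear process* is the branching process with rates $\rho(\xi_t,0;\cdot)$. Started from $(i,V)$, it dies out with probability $p_\dagger(i,V)$. A partition $\eta$ of $[n]$ is *nontrivial* if it is not the partition into singletons. For such $\eta$, let $p_\eta(i,V)$ be the limit as $t\to\infty$ of the probability that $|V_t|\ge n$ and $\Pi_t(0)=\eta$.

**Theorem 3.** Let Assumptions 1, 3 and 4 hold.

(a) If $\gamma>1$, then Theorem 2 applies and $N_e=N/\Sigma^2(\pi)$, with $0<\Sigma^2(\pi)<\infty$.

(b) If $\gamma=1$, then Theorem 1 applies with $T_N=TN/\log N$, and $\tau_{tN/\log N}\to\Sigma_c^2t$ in probability. The constant $\Sigma_c^2\in(0,\infty)$ is given by (15). Hence $N_e=N/(\Sigma_c^2\log N)$.

(c) If $\gamma<1$, then $J>0$, and the limits
$$q_a=\lim_{|V|\to\infty}\frac{p_a(i,V)}{e(i,V)}$$
exist for $a=\dagger$ and for every nontrivial partition $a$. They depend neither on $i$ nor on the direction of $V$.

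The extinction time divided by $N^\gamma$ converges in law to an exponential variable of rate $Jq_\dagger>0$.

Conditionally on survival to time $tN^\gamma$, the process $(\Pi_{tN^\gamma}((t-s)N^\gamma))_{s\in[0,t]}$ converges in finite-dimensional distributions to a coalescent. In this coalescent, $b$ blocks merge according to a partition $\eta$ of $[b]$ at rate $Jq_\eta$. For every $b\geq 2$, all $b$ blocks merge at once at a positive rate.

The rates $q_\eta$ inherit exchangeability and consistency from the $p_\eta$, so the limit is a $\Xi$-coalescent [21]. It is never Kingman's coalescent. When $\gamma<1$, the time scale of coalescence has the same order as the lifetime of the population.

### 1.4 Ancestral interpretation

Given the ecology, an ancestral lineage is a Markov chain on $E$, whose law at time $t$ is close to $(V_t(x)h_t(x))_x$. Weighting the labels by the exact version of this law gives an exact martingale. The drift terms that must be cancelled in Katzenberger's method therefore never appear, and we need no smoothness of the reproductive value as a function of the state. Conditioning on the total size is a classical device for populations without classes [4].

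In a random environment, $h_t$ depends on the *future* environment. It is squared in (2) before it is averaged.

The exponent $\gamma$ has the following meaning. The population falls to size $L$ at a rate of order $(L/N)^\gamma$, and two lineages then merge with probability of order $1/L$. The product $L^{\gamma-1}N^{-\gamma}$ is largest at $L\approx N$ if $\gamma>1$, and at $L\approx1$ if $\gamma<1$. If $\gamma=1$, each of the $\log N$ scales contributes equally.

### 1.5 Outline

Section 2 gives examples, including an explicit family of limits for Theorem 3(c). Section 3 answers the question on consistency raised in [8]. Theorem 1 is proved in Section 4, and Theorems 2 and 3 in Section 5.

## 2 Examples

### 2.1 Equilibria, cycles and chaos

Let $S$ be a singleton. Suppose that $\lim V_0/N$ lies in the basin of a compact, asymptotically stable set $\mathcal A$ not containing $0$.

By Lemma 5 and Grönwall's inequality, with high probability $V/N$ follows the flow on every interval of fixed length in $[0,Nt]$. It therefore approaches $\mathcal A$ and stays near it, so conditions 1 and 2 of Theorem 2 hold. By Lemma 8(b), every limit of the occupation measure is an invariant law on $\mathcal A$.

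If $\mathcal A$ is a point, (2) is the formula of [8]. If $\mathcal A$ is a cycle $(v_t)$ of period $P$, then
$$\frac N{N_e}=\frac1P\int_0^PQ(v_t,\rho(v_t;\cdot),h_t)\,dt,$$
where $h$ is the positive periodic solution of $-\dot h=F(v_t)^*h$ with $\langle h_t,v_t\rangle=1$.

If $\mathcal A$ is chaotic, Theorem 1 holds unchanged. The limit points of $\tau_{Nt}/t$ lie between the extreme values of $\Sigma^2$ over invariant laws on $\mathcal A$. We do not address which invariant law the demographic noise selects.

### 2.2 Logistic growth in a random environment

Take a single class, with birth rate $b_i(1-v)_+$ and death rate $d_i$ in environment $i$, where $b_i,d_i>0$. Suppose that $r_i=b_i-d_i$ has positive stationary mean.

If $G$ is the generator of $\xi$, then $\lambda(p)$ is the principal eigenvalue of $G-p\operatorname{diag}(r)$. For two environments with $r_1>0>r_2$, this gives
$$\gamma=G_{21}/|r_2|-G_{12}/r_1,$$
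so all three regimes occur.

An invariant law on $(0,1]$ exists because the function $e_p$ of Lemma 9 is a Lyapunov function for $p<\gamma$. It is unique because two solutions in the same environment satisfy $\frac d{dt}|\log(v/v')|=-b_{\xi_t}|v-v'|$. So Assumption 4 holds.

For $\gamma<1$, the limit depends only on $\gamma$, up to a change of the time unit. If $\eta$ has $b<n$ blocks of sizes $n_1,\dots,n_b$, then
$$\frac{q_\eta}{q_\dagger}=\frac{\Gamma(b+\gamma)\,\Gamma(b)\,\Gamma(n-b-\gamma)}{\Gamma(\gamma)\,\Gamma(n)\,\Gamma(n-\gamma)}\prod_{j=1}^bn_j!\,. \tag{5}$$
In particular, two lineages merge at $2\gamma/(1-\gamma)$ times the rate of extinction.

*Proof of (5).* Given $\xi$, the families of the linear process are independent, and each has a geometric size when it is alive [16]. Hence the number $k$ of surviving families is binomial with parameters $V$ and some $s=s(\xi)$, and their limiting proportions are uniform on the simplex. Given $k\ge b$, the partition $\eta$ has probability
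$$P_k(\eta)=\frac{k!\,(k-1)!}{(k-b)!\,(k+n-1)!}\prod_jn_j!=O(1/k).$$

Theorem 3(c) gives $\mathbb E_i(1-s)^V\sim q_\dagger e(i,1)V^{-\gamma}$. By Karamata's Tauberian theorem,
$$V^\gamma\,\mathbb P_i(Vs\in dz)\to q_\dagger e(i,1)\,z^{\gamma-1}dz/\Gamma(\gamma)$$
vaguely on $[0,\infty)$. The event $\{Vs>M\}$ contributes $O(M^{\gamma-1}V^{-\gamma})$ to $p_\eta$. The Poisson approximation of the binomial law then gives
$$\frac{q_\eta}{q_\dagger}=\sum_{k\ge b}\frac{\Gamma(k+\gamma)}{\Gamma(\gamma)\,k!}P_k(\eta).$$
Gauss's hypergeometric sum yields (5). ∎

This limit belongs to the class of Dirichlet coalescents studied in [12].

## 3 Consistent and exchangeable diffusions

Section 4 of [8] asks what can be said about the coefficients of a diffusion that extends to a family of $K$-fraction semigroups compatible with merging and permuting fractions. We answer this for families of diffusions on $(\mathbb R_+^E)^K$ with continuous drifts $b^k_x$ and covariances $a^{kl}_{xy}$. Write $v=\sum_ku^k$.

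**Proposition 4.** In a consistent and exchangeable family, at all points where $v$ has positive entries,
$$b^k=F(v)u^k,\qquad a^{kl}_{xy}=\Gamma_{xy}(v)u_x^ku_y^l+\delta_{kl}\delta_{xy}c_x(v)u_x^k. \tag{6}$$
Here $F$ has nonnegative off-diagonal entries, $c\ge0$, and $\Gamma+\operatorname{diag}(c_x/v_x)$ is positive semidefinite.

Conversely, every diffusion on the open orthant has an extension of the form (6). The off-diagonal part of $F$ and the vector $c$ can be any continuous nonnegative functions.

*Proof.* Merging the other fractions shows that $b^k$ and $a^{kk}$ depend only on $(v,u^k)$. Likewise, for $k\ne l$, $a^{kl}$ depends only on $(v,u^k,u^l)$. By exchangeability these functions do not depend on the indices.

Merging two fractions shows that $b^k$ is additive in $u^k$, and that $a^{kl}=B(u^k,u^l)$ is additive in each argument. It also shows that $a^{kk}-B(u^k,u^k)$ is additive in $u^k$. By continuity these maps are linear or bilinear.

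The process stays in the orthant. So at points where $u_x^k=0$ we have $b_x^k\ge0$ and $a^{kk}_{xx}=0$, and hence $a^{kl}_{xy}=0$ for all $l,y$. This forces the form (6) and the sign of the off-diagonal entries of $F$. Letting $u^k\to0$ gives $c\geq0$, and the case $K=1$ gives the last condition.

For the converse, let $V$ be the given diffusion. Conditionally on $V$, run the stepping stone diffusion $(p^k_x)$ with migration drift
$$\sum_{y\neq x}F_{xy}(V)\frac{V_y}{V_x}(p_y^k-p_x^k)$$
and resampling rate $c_x(V)/V_x$ at site $x$. It is well posed by moment duality, and it is consistent and exchangeable. By Itô's formula, $u_x^k=V_xp_x^k$ has coefficients (6). The matrix $\Gamma$ and the diagonal of $F$ are determined by the coefficients of $V$. ∎

Consistency therefore puts no constraint on the dynamics of the total population in the interior. The decomposition with independent noises in [8] is the case $\Gamma=0$, and positivity then forces a diagonal covariance. Litters spread over several classes are not subject to this restriction in the individual-based model, which is one reason to work with it.

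## 4 Proof of Theorem 1

### 4.1 Notation

The constants $c,C$ may change from line to line and do not depend on $N$. We write $f\asymp g$ when $cg\le f\le Cg$.

By Assumption 1, the entries of $\Phi_{s,s+1}$ lie in $[c,C]$. For $t-s\le m$, the matrix $\Phi_{s,t}$ and its inverse are bounded by $C_m$, and the diagonal entries of $\Phi_{s,t}$ are at least $c_m$.

A matrix with entries in $[c,C]$ contracts Hilbert's projective metric by a fixed factor (Birkhoff's theorem, see [22]). This has the following consequence.

> **(B)** For $t\ge s+1$ and nonzero $f,f'\ge0$, the vectors $\Phi_{s,t}^*f$ and $\Phi_{s,t}^*f'$ are proportional up to an entrywise factor $1+O(e^{-c(t-s)})$.

For all $t\ge s$, the entries of $\Phi^*_{s,t}\mathbf 1$ are comparable with each other. Thus $|\Phi_{s,t}y|\asymp\|\Phi_{s,t}\||y|$ for $y\ge0$. Both $h_t(x)$ and the integrand of $\tau$ are of order $1/|V_t|$.

Let $\Psi_{s,t}$ be the time-ordered product, over the events $(z,\ell)$ at times $r\in(s,t]$, of the nonnegative matrices
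$$I+\frac{(\ell-\delta_z)\delta_z^*}{V_{r-}(z)}.$$
It is $\mathcal G$-measurable. Since parents are chosen uniformly,
$$V_t=\Psi_{s,t}V_s,\qquad \mathbb E[U_t^k\mid\mathcal G,\mathcal F_s]=\Psi_{s,t}U_s^k. \tag{7}$$

### 4.2 Good blocks

Call $y$ *balanced* if $\min_xy_x\ge c_0|y|$. We choose $c_0$ so small that $V_0$ is balanced and $\Phi_{s,s+1}$ maps every $y\geq 0$ to a vector that is balanced with constant $2c_0$.

Let $L=|V_s|$. The block $[s,s+1]$ is *good* if $V_s$ is balanced and the following hold for all $t$ in the block:

- $\|\Psi_{s,t}-\Phi_{s,t}\|\le L^{-1/4}$;
- the number of events of each kind in $(s,t]$ is within $L^{3/4}$ of its compensator.

For large $L$, (7) shows that all coordinates of $V$ are of order $L$ on a good block, and that $V_{s+1}$ is balanced.

**Lemma 5.** Let $s$ be a stopping time and $L=|V_s|$. Then
$$\mathbb E\Big[\sup_{s\le t\le s+m}|V_t-\Phi_{s,t}V_s|^2\,\Big|\,\mathcal F_s\Big]\le C_mL.$$
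If $V_s$ is balanced, then $[s,s+1]$ is good with conditional probability at least $1-Ce^{-c\sqrt L}$.

*Proof.* The process $\Phi_{s,t}^{-1}V_t$ is a martingale with bounded jumps, which occur at rate $O(|V_t|)$. Doob's inequality gives the first claim.

For the second, stop when $\|\Psi_{s,t}-\Phi_{s,t}\|$ exceeds $L^{-1/4}$. Until then all coordinates of $V$ are of order $L$. So $\Phi_{s,t}^{-1}\Psi_{s,t}$ is a martingale with jumps $O(1/L)$ at rate $O(L)$, and the compensated event counts have unit jumps at rate $O(L)$. Apply Bernstein's inequality for martingales to both. ∎

The next two lemmas are used in Section 5.

**Lemma 6.** Take a sample at a deterministic time $T$, and let $s<T$ be a stopping time. Given $\mathcal F_s$, the probability that two of its lineages merge during $[s,(s+1)\wedge T]$ is at most $C/|V_s|$.

*Proof.* Let $L=|V_s|$. By Lemma 5, outside an event of probability $C/L$ we have $|V|\ge cL$ on the block and $\min_xV_{s+1}(x)\ge cL$.

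If $s+1\le T$, then given $\mathcal F_{s+1}$ the ancestors at time $s+1$ are uniformly distributed given their number and classes. If $T<s+1$, the sample itself is uniform. In both cases the conditional probability of a merger is at most $CL^{-2}\sum f^2$. The sum runs over the final sizes $f$ of the $L$ families founded at time $s$.

Each family is dominated by a branching process with bounded rates and litters. So $\mathbb E\sum f^2\le CL$. ∎

**Lemma 7.** Suppose that $[s,s+m]$ consists of $m$ good blocks and that $|V_s|\ge L$. At time $s+m$, choose $b\le n$ distinct individuals uniformly, given their classes. Given $\mathcal G$, consider the law of the partition induced by their ancestors at a time before $s$. Changing the classes changes this law by at most $Ce^{-cm}+C_mL^{-1/4}$ in total variation.

*Proof.* At an event $(z,\ell)$ at time $r$, a lineage of class $x$ belongs to the litter with probability $\ell_x/V_r(x)$. Two lineages both belong to it with probability $O(|V_r|^{-2})$. Hence, except with probability $C_m/L$, the lineages do not merge on $[s,s+m]$ and can be coupled with independent chains.

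By (7), one such chain moves from $x$ to $z$ with probability $\Psi_{s,s+m}(x,z)V_s(z)/V_{s+m}(x)$. By (B) and goodness, this law depends on $x$ by at most $Ce^{-cm}+C_mL^{-1/4}$. The earlier genealogy depends only on the classes at time $s$. ∎

### 4.3 An exact martingale

*Proof of Theorem 1.* **Step 1: all blocks are good.** Choose $L_N\to\infty$ such that $\inf_{t\le T_N}|V_t|\ge L_N$ with high probability. Fix $M$. Stop at the first integer $k$ such that $|V_k|<L_N$ or $\sum_{j\le k}1/|V_j|>M$.

By Lemma 5, a bad block occurs before this time with probability at most
$$CM\sup_{L\ge L_N}Le^{-c\sqrt L}\to0.$$
On good blocks, the sum $\sum_j1/|V_j|$ is comparable with $\int dt/|V_t|$. By Assumption 2, with high probability all blocks meeting $[0,T_N]$ are therefore good, and the sum is tight. From now on we fix such a realization of $\mathcal G$.

**Step 2: the martingale.** Put
$$H_t=\Psi_{t,T_N}^*\mathbf 1/|V_{T_N}|,\qquad\theta_t^k=\langle U^k_t,H_t\rangle,\qquad p_t^k(x)=U^k_t(x)/V_t(x).$$
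By (7), $\langle V_t,H_t\rangle=1$, and $\theta$ is a martingale given $\mathcal G$. At an event $(z,\ell)$ at time $t$, its jump is
$$\Delta\theta_t^k=\langle\ell-\delta_z,H_t\rangle\big(\mathbf 1_{\{\text{the parent has label }k\}}-p_{t-}^k(z)\big).$$
The conditional covariance of this jump is
$$\langle\ell-\delta_z,H_t\rangle^2\big(\delta_{kl}p^k_{t-}(z)-p^k_{t-}(z)p^l_{t-}(z)\big). \tag{8}$$
Let $\hat\tau_t$ be the sum of $\langle\ell-\delta_z,H\rangle^2$ over the events up to time $t$.

**Step 3: the clock.** For fixed $m$, goodness gives $\Psi_{s,t}=\Phi_{s,t}+o(1)$, uniformly over $t-s\le m$. If $t+m\le T_N$, write $H_t=\Psi_{t,t+m}^*H_{t+m}$ and use (B). Otherwise compare directly with $\Phi_{t,T_N}^*\mathbf 1$. Since $H_t$ and $h_t$ have the same normalization, letting $m\to\infty$ gives $H_t=(1+o(1))h_t$, uniformly in $t$.

On a block starting from size $L$, the function $h$ is within $o(1/L)$ of a function whose supremum and Lipschitz constant are $O(1/L)$. Integrate by parts against the compensated event counts, which are $O(L^{3/4})$. This shows that the increments of $\hat\tau$ and $\tau$ differ by $o(1/L)$ on the block. Summing over blocks gives $\sup_t|\hat\tau_t-\tau_t|\to0$.

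**Step 4: collapse of the structure.** Fix $m$. Let $t\in[j,j+1]$, $s=j-m\ge0$ and $L=|V_j|$. Given $\mathcal G$, the process $\Psi_{s,t}^{-1}U_t^k$ is a martingale with at most $C_mL$ jumps, each of size at most $C_m$.

By Azuma's inequality, $|U_t^k-\Psi_{s,t}U_s^k|\le L^{3/4}$ throughout the block, except with probability $C_me^{-c_m\sqrt L}$. These probabilities sum to $o(1)$.

By (B), the ratios $(\Psi_{s,t}U^k_s)(x)/(\Psi_{s,t}V_s)(x)$ depend on $x$ by at most $Ce^{-cm}+o(1)$. Also, $\theta^k_t$ is a convex combination of the $p_t^k(x)$. Hence, with high probability,
$$\sup_{m\le t\le T_N}\max_{x,k}|p_t^k(x)-\theta_t^k|\le Ce^{-cm}+o(1).$$
The interval $[0,m]$ contributes $o(1)$ to the clock.

**Step 5: conclusion.** Index $\theta$ by $\hat\tau$. It is then a bounded martingale on a bounded interval, with vanishing jumps. By (8) and Step 4, its predictable covariation is $\int(\delta_{kl}\theta^k-\theta^k\theta^l)\,d\hat\tau+o(1)$.

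The Wright–Fisher martingale problem is well posed. So the diffusion approximation theorem [6, Theorem 7.4.1] gives convergence to the Wright–Fisher diffusion, along any subsequence on which $\theta_0$ converges. Together with Steps 3 and 4, this proves (a).

For (b), give each individual an additional independent label at each time $s_i$, uniform in $[K]$. Each coordinate of $\theta$ then splits into $K$ equal parts, up to an error of variance $O(1/L_N)$. The preceding argument applies between these times, and $\theta_{T_N}$ is the vector of label frequencies.

By duality with Kingman's coalescent, the labels of the sample are asymptotically those obtained by colouring the blocks of each $\mathcal K(\tau_{T_N}-\tau_{s_i})$ independently. Distinct ancestors receive the same label with probability $1/K$. Let $K\to\infty$. ∎

## 5 Proofs of Theorems 2 and 3

### 5.1 Averaging and the proof of Theorem 2

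Define $\bar Q_m$ as in (2), but with horizon $m$. By (B),
$$|\bar Q_m-\bar Q|\le Ce^{-cm}/|v|.$$
Thus $\bar Q$ is well defined, continuous on $\{v\ne0\}$, and of order $1/|v|$. For the same reason, $\varepsilon\bar Q(i,\varepsilon y)$ converges as $\varepsilon\to0$, uniformly on $|y|=1$. The limit $\bar Q_0(i,y)$ is continuous and homogeneous of degree $-1$.

**Lemma 8.** Let Assumptions 1 and 3 hold.

(a) Under Assumption 2, for deterministic $t_N\le T_N$,
$$\tau_{t_N}-\frac1N\int_0^{t_N}\bar Q(\xi_r,V_r/N)\,dr\to0\quad\text{in probability}.$$

(b) Let $t_N\to\infty$, and let $\zeta_N$ be stopping times. Every limit of $t_N^{-1}\int_0^{t_N\wedge\zeta_N}\delta_{(\xi_r,V_r/N)}\,dr$ is almost surely invariant for the limiting dynamics.

*Proof.* (a) Replace the horizon of $h_r$ by $r+m$. By (B), this changes $\tau$ by at most $Ce^{-cm}\int dr/|V_r|+o(1)$.

The new integrand $Z_r$ is $\mathcal F_{r+m}$-measurable and at most $C/|V_r|$. Lemma 5, the Lipschitz property and Grönwall's inequality give
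$$\mathbb E[Z_r\mid\mathcal F_r]=N^{-1}\bar Q_m(\xi_r,V_r/N)+o(1/|V_r|)\quad\text{as }|V_r|\to\infty.$$

Stop when $|V|<L_N$ or $\int dr/|V_r|>M$. The centred variables $Z_r-\mathbb E[Z_r\mid\mathcal F_r]$ are uncorrelated at lags greater than $m$. So their integral has second moment at most $CmM/L_N\to0$. Now let $m,M\to\infty$.

(b) Let $P_m$ be the semigroup of the limiting dynamics, and let $f$ be continuous. By the same argument, the time average of $f(\xi_{r+m},V_{r+m}/N)-P_mf(\xi_r,V_r/N)$ tends to zero. Since $P_mf$ is continuous, every limit $\mu$ satisfies $\mu P_m=\mu$. This holds for each real $m>0$. ∎

*Proof of Theorem 2.* Conditions 1 and 2 imply Assumption 2. They also allow us to discard the region $|v|<\varepsilon$ in Lemma 8(a). On the remaining region $\bar Q$ is bounded and continuous, so condition 3 applies. ∎

### 5.2 Harmonic functions of the linear equation

Assumptions 1, 3 and 4 hold from now on. The eigenfunctions below are of the kind used by Kesten [17]. Lemma 10 adapts the Choquet–Deny proof of the renewal theorem [7, Chapter XI]. The constant $J$ plays the role of Goldie's constant [10].

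**Lemma 9.** For $p>0$, the limit in (3) exists, and there is a function
$$e_p(i,y)=\int\langle y,h\rangle^{-p}\nu_{p,i}(dh)\quad\text{such that}\quad\mathbb E_{i,y}\,e_p(\xi_t,Y_t)=e^{t\lambda(p)}e_p(i,y).$$
The measures $\nu_{p,i}$ are carried by a compact subset of the open simplex. Their masses are bounded above and below, locally uniformly in $p$.

*Proof.* Let $a_t=\max_i\mathbb E_i\|\Phi_t^0\|^{-p}$. Since $\xi$ is irreducible, the minimum over $i$ is comparable with $a_t$. Since $|\Phi^0_ty|\asymp\|\Phi^0_t\||y|$, the Markov property gives $a_{t+s}\asymp a_ta_s$. Fekete's lemma, applied in both directions, yields $a_t\asymp e^{t\lambda(p)}$.

The functions
$$\frac1m\int_0^me^{-t\lambda(p)}\,\mathbb E_i\langle y,(\Phi_t^0)^*\mathbf 1\rangle^{-p}dt$$
have the stated integral form, with measures obeying the stated bounds. Take a weak limit of these measures as $m\to\infty$. The eigenvalue relation holds up to $O(1/m)$, so it holds in the limit. ∎

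The function $\lambda$ is convex, with $\lambda(0)=0$. It is therefore negative on $(0,\gamma)$. If $\gamma<\infty$, it vanishes at $\gamma$ and is positive beyond. We put $e=e_\gamma$. Each $e_p$ is smooth, with $e_p\asymp|y|^{-p}$ and $-\partial_xe_p\asymp|y|^{-p-1}$.

Call $g$ *harmonic* if $\mathbb E_{i,y}\,g(\xi_t,Y_t)=g(i,y)$ for all $i,y,t$.

**Lemma 10.** Let $\gamma<\infty$ and let $g$ be harmonic. Suppose that $G=g/e$ is bounded, and uniformly continuous with respect to the relative distance $|y-y'|/|y|$. Then $G$ is constant.

*Proof.* A *loop* is a path of $\xi$ from a state $j$ to itself, with allowed transitions and positive holding times. Let $M$ be the propagator of a loop and $\kappa$ its Perron root. Put
$$\Delta(i,y)=G(i,\kappa y)-G(i,y).$$
Then $e\Delta$ is harmonic. We claim that $\Delta=0$.

Let $d=\sup\Delta$. Rescale $y$ along a maximizing sequence and use the Arzelà–Ascoli theorem. We obtain a function $G_\infty$ with the same properties as $G$, for which $\Delta_\infty\le d$, with equality at some point.

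The function $(d-\Delta_\infty)e$ is nonnegative, continuous and harmonic. So it vanishes at every point reachable from that point. Go to $j$ and repeat the loop. We reach points $(j,M^ky')$, where $\kappa^{-k}M^ky'\to y_*\neq0$. Hence $\Delta_\infty(j,\kappa^ky_*)\to d$. These terms telescope and $G_\infty$ is bounded, so $d=0$. The same argument applies to the infimum, which proves the claim.

Since $\lambda(p)<0$ for some $p$, the norm of the propagator is unbounded over loops, so some loop has $\kappa>1$. Shrinking its holding times to zero moves $\kappa$ continuously to $1$. Thus $G$ is invariant under an interval of dilations, and hence under all of them.

It follows that $G$ attains its maximum and its minimum. Both propagate to reachable points. Repeating one loop shows that both equal $G(j,y_*)$. ∎

If $\gamma\le1$, then $\chi$ is bounded, and continuous on $\{v\neq0\}$. It is nonnegative by Assumption 4. If $J=0$, then $(F(i,v)-A(i))v=0$ $\pi$-almost everywhere. The stationary process, which is bounded, would then solve the linear equation. This is impossible because $\|\Phi_t^0\|\to\infty$ in probability. So $J>0$.

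### 5.3 Lyapunov estimates and the case $\gamma>1$

Let $\mathcal L^N$ be the generator of $(\xi,V)$, where $N=\infty$ denotes the linear process. For $|V|$ above a constant $\omega_0$, Taylor's formula gives
$$\mathcal L^Ne_p=\lambda(p)e_p+\big\langle(F(i,V/N)-A(i))V,\nabla e_p\big\rangle+O(|V|^{-p-1}). \tag{9}$$
The middle term is $O(|V|^{1-p}/N)$. For $p=\gamma$ it equals $N^{-\gamma}\chi(i,V/N)$.

Since $|V|\le CN$, after increasing $\omega_0=\omega_0(p)$ we get
$$\mathcal L^Ne_p\le-c|V|^{-p}+CN^{-p}\quad(p<\gamma),\qquad \mathcal L^Ne_p\ge c|V|^{-p}-CN^{-p}\quad(p>\gamma). \tag{10}$$
If $\gamma\le1$, let $\varphi=e-C_0e_{\gamma+1}$. Choosing first $C_0$ and then $\omega_0$ large, we have
$$\varphi\asymp|V|^{-\gamma},\qquad\mathcal L^N\varphi\le CN^{-\gamma}\qquad\text{for }|V|\ge\omega_0. \tag{11}$$
For $N=\infty$, the terms containing $N$ are absent.

Below, $\omega\ge\omega_0\vee n$ is a large integer, and $\sigma$ is the hitting time of $|V|=\omega$. Note that $|V|$ decreases by unit steps.

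*Proof of Theorem 3(a).* Take $p\in(1,\gamma)$. Dynkin's formula and (10) give
$$\omega^{-p}\,\mathbb P(\sigma\le Nt)+\mathbb E\int_0^{\sigma\wedge Nt}|V_r|^{-p}dr\le C_tN^{1-p}.$$
This yields conditions 1 and 2 of Theorem 2. It also shows that limits of the occupation measure do not charge $\{v=0\}$ and integrate $|v|^{-p}$. By Lemma 8(b) and Assumption 4, they equal $\pi$. Finally, $\bar Q\asymp1/|v|$ gives $0<\Sigma^2(\pi)<\infty$. ∎

Now let $\gamma\le1$ and fix $D\ge1$. Put $\sigma_1=\sigma$, and call $[\sigma_k,\sigma_k+D]$ the $k$th *window*. The window is *successful* if $|V_{\sigma_k+D}|\ge\omega^2$. In that case, $\sigma_{k+1}$ is the next hitting time of $|V|=\omega$.

Let $\zeta$ be the end of the first unsuccessful window. Times before $\zeta$ that lie outside the windows are called *free*. Let $M_T$ be the number of windows started by time $T$. We write $f(r)$ for $f(\xi_r,V_r)$.

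**Lemma 11.** For $T\ge1$ and large $N$, we have $\mathbb EM_T\le C\omega^\gamma TN^{-\gamma}$ and
$$\mathbb E\int_0^T\mathbf 1_{\{r\text{ free}\}}|V_r|^{-p}dr\le\begin{cases}C\omega^{\gamma-p}\,TN^{-\gamma},&p>\gamma,\\ C(TN^{-p}+\mathbb EM_T),&p<\gamma.\end{cases}$$
The constants do not depend on $\omega$ or $D$.

*Proof.* Apply Dynkin's formula to $\varphi$ on the free intervals. After a successful window, $\varphi(\sigma_k+D)\le\varphi(\sigma_k)/2$. So (11) gives
$$\mathbb E\Big[\sum_{\sigma_k\le T}\varphi(\sigma_k)+\varphi(T)\mathbf 1_{\{T\text{ free}\}}\Big]\le CTN^{-\gamma}.$$
This bounds $\mathbb EM_T$. Next apply Dynkin's formula to $e_p$, using (10). For $p>\gamma$, bound the terminal values by $e_p\le C\omega^{\gamma-p}\varphi$. For $p<\gamma$, bound the value after each window by a constant. ∎

Let $t_N=N^\gamma$ if $\gamma<1$, and $t_N=N/\log N$ if $\gamma=1$. For fixed $\omega$ and $D$, the windows occupy a negligible part of $[0,t\,t_N]$. By the bound for $p<\gamma$, limits of the occupation measure do not charge $\{v=0\}$. Lemma 8(b) therefore gives, for bounded $f$ continuous on $\{v\ne0\}$,
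$$\frac1{t_N}\int_0^{t\,t_N}\mathbf 1_{\{r\text{ free}\}}f(\xi_r,V_r/N)\,dr-\Big(t\wedge\frac\zeta{t_N}\Big)\int f\,d\pi\to0\quad\text{in probability}. \tag{12}$$

### 5.4 The case $\gamma=1$

*Proof of Theorem 3(b).* Let $T=tN/\log N$. Lemma 11 shows that $\mathbb P(\sigma\le T)\to0$ for every $\omega$, and that
$$\mathbb E\int_0^{\sigma\wedge T}|V_r|^{-p}dr=O(1/\log N)\qquad(p>1). \tag{13}$$

Now take $p=1-1/\log N$. Then $e_p\asymp|V|^{-1}$, and $\lambda(p)\le-c/\log N$ by convexity. So (9) gives
$$\mathcal L^Ne_p\le-\frac{c}{|V|\log N}+\frac CN+\frac C{|V|^2}.$$
By Dynkin's formula and (13), $\mathbb E\int_0^{\sigma\wedge T}dr/|V_r|$ is bounded. Hence Assumption 2 holds.

Let $f$ be continuous and homogeneous of degree $-1$, and put
$$f_m(i,y)=\frac1m\int_0^m\mathbb E_{i,y}f(\xi_u,Y_u)\,du.$$
The functions $f_m/e$ are bounded and equicontinuous on $|y|=1$, because $|\Phi_u^0y|\asymp\|\Phi^0_u\||y|$. Limit points of $f_m$ are harmonic, so by Lemma 10 they are multiples of $e$. Once $f_m/e$ is uniformly close to a constant, so are all much longer averages. Thus $f_m/e$ converges uniformly to a constant $\bar f$.

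We claim that
$$\int_0^Tf(r)\,dr-\bar f\int_0^Te(r)\,dr\to0\quad\text{in probability}. \tag{14}$$
Replacing $f(r)$ by its average over $[r,r+m]$ changes the first integral by $o(1)$. On good blocks this average is $O_m(1/|V_r|)$, so we may truncate it at that level.

As in Lemma 8(a), we may then replace the average by its conditional expectation given $\mathcal F_r$. When $|V_r|\le\varepsilon N$, this expectation differs from $f_m(r)$ by $o(1/|V_r|)$, as $N\to\infty$ and then $\varepsilon\to0$. Times with $|V_r|>\varepsilon N$ contribute $O(1/(\varepsilon\log N))$. Letting $m\to\infty$ proves (14).

Put $\beta(i,y)=e(i,y)\langle\mathbf 1,A(i)y\rangle/|y|$. By (9),
$$\mathcal L^N(e\log|V|)=\frac{\log|V|}N\chi(i,V/N)+\beta+O\big(|V|^{-2}\log|V|+N^{-1}\big).$$
Apply Dynkin's formula up to $\sigma\wedge T$. The boundary terms tend to zero in probability. By (13) with $p=3/2$, so do the integral of the error term and the quadratic variation of the martingale. By (12), the integral of the first term tends to $Jt$.

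Therefore $\int_0^T\beta(r)\,dr\to-Jt$. Since $J>0$, (14) shows that $\bar\beta<0$ and that $\int_0^Te(r)\,dr\to Jt/|\bar\beta|$.

Finally, in Lemma 8(a) we may replace $N^{-1}\bar Q(i,V/N)$ by $\bar Q_0(i,V)$, since times with $|V|>\varepsilon N$ are negligible. Let $\bar q>0$ be the constant $\bar f$ for $f=\bar Q_0$. Then (14) gives $\tau_T\to\Sigma_c^2t$, with
$$\Sigma_c^2=J\bar q/|\bar\beta|. \tag{15}$$
∎

### 5.5 Bottlenecks of the linear process

In this subsection $\gamma<1$ and $N=\infty$. The *mark* of a sample at time $t$ is $\dagger$ if $|V_t|<n$, and $\Pi_t(0)$ otherwise. The mark $\dagger$ counts as nontrivial.

**Proposition 12.** For every nontrivial mark $a$, the limits $p_a(i,V)$ and $q_a$ exist. The constant $q_a$ is positive if $a=\dagger$ or if $a$ has a single block. At any time, the mark is nontrivial with probability at most $C|V_0|^{-\gamma}$.

*Proof.* **Step 1: estimates before $\sigma$.** Let $V_0=V$, with $|V|\ge\omega$. By (11), $\varphi$ is a supermartingale up to $\sigma$. Arguing as in Lemma 11, we get
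$$\mathbb P(\sigma<\infty)\le C\omega^\gamma|V|^{-\gamma},\qquad\mathbb E\int_0^\sigma|V_r|^{-p}dr\le C\omega^{\gamma-p}|V|^{-\gamma}\quad(p>\gamma). \tag{16}$$
By (10) for $e_{\gamma/2}$, we have $\mathbb E[e(t);t<\sigma]\to0$. So (9) and (16) give
$$\mathbb E[e(\sigma);\sigma<\infty]=(1+O(1/\omega))\,e(i,V). \tag{17}$$

If $s<\sigma$ is a stopping time, then $\sup_{[s,s+1]}|V|\le C|V_s|$ with conditional probability at least $1/2$. Therefore
$$\frac1{|V_s|}\le C\,\mathbb E\Big[\int_s^{(s+1)\wedge\sigma}\frac{dr}{|V_r|}+\frac1\omega\mathbf 1_{\{\sigma\le s+1\}}\,\Big|\,\mathcal F_s\Big]. \tag{18}$$
Sum this over integer $s$, and use Lemma 6 and (16). For any sampling time,
$$\mathbb P(\text{a merger occurs before }\sigma)\le C\omega^{\gamma-1}|V|^{-\gamma}. \tag{19}$$
With $\omega$ fixed, (16) and (19) prove the last assertion of the proposition.

**Step 2: existence of $p_a$.** Extinction is accessible from every state, so $|V_t|$ tends almost surely to $0$ or to $\infty$. Compare samples taken at large times $t<t'$.

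By Step 1, on survival to time $t$, an extinction or a merger during $[t,t']$ is unlikely. By Lemma 5, on survival the last $m$ blocks before $t$ are good and have large population, with high probability. Lemma 7 then shows that the two marks have nearly the same law. So $p_a$ exists.

The Markov property and (19) now give
$$p_a(i,V)=\mathbb E[p_a(\sigma);\sigma<\infty]+O(\omega^{\gamma-1}|V|^{-\gamma}). \tag{20}$$
Similarly, for fixed $t$, Lemmas 5 and 6 give
$$p_a(i,V)=\mathbb E\,p_a(\xi_t,V_t)+O_t(1/|V|). \tag{21}$$

**Step 3: equicontinuity.** The remainder in (9) is a smooth function of $V$, with gradient $O(|V|^{-p-2})$. So for $C_0$ and $\omega_0$ large, $\varphi$ is strictly decreasing and $\mathcal L^\infty\varphi$ is increasing in each coordinate.

Add a second population $W$, evolving independently in the same environment, and keep $\sigma$ defined by $V$. Then $\varphi(\xi,V)-\varphi(\xi,V+W)$ is a nonnegative supermartingale up to $\sigma$. At time $\sigma$ it is at least a constant $c_\omega>0$ on $\{W_\sigma\ne0\}$. Hence
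$$\mathbb P(\sigma<\infty,\ W_\sigma\ne0)\le C_\omega|W||V|^{-\gamma-1}.$$
The bound (19) also holds for the larger population with the same $\sigma$, since $1/|V+W|\le1/|V|$. Therefore so does (20), and
$$|p_a(i,V+W)-p_a(i,V)|\le\big(C\omega^{\gamma-1}+C_\omega|W|/|V|\big)|V|^{-\gamma}. \tag{22}$$

**Step 4: the limit.** By Step 1 and (22), the functions $L^\gamma p_a(i,\lfloor Ly\rfloor)$ converge locally uniformly along some sequence of integers $L_k\to\infty$. For the limit $g$, the ratio $g/e$ is bounded and uniformly continuous in the relative distance.

By (21) and Lemma 5, $g$ is harmonic. Indeed, the errors are $O(L^{\gamma-1})$, which tends to zero because $\gamma<1$. Lemma 10 gives $g=q_ae$ for a constant $q_a$.

Thus $p_a/e\to q_a$ uniformly on the sets $\{|V|=L_k\}$. By (17) and (20) with $\omega=L_k$, the same convergence holds uniformly on $\{|V|\ge L_k\}$.

**Step 5: positivity.** Fix a large $\omega$. By (17), $\mathbb P(\sigma<\infty)\ge c|V|^{-\gamma}$. After $\sigma$, with probability bounded below, all individuals die. So $q_\dagger>0$.

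Likewise, with probability bounded below, all but one die and the remaining family survives. To see that it can survive, note that its conditional mean size given $\xi$ is unbounded. It can therefore reach sizes from which survival is likely, by (16). In that case the whole sample has a single ancestor. ∎

### 5.6 The case $\gamma<1$

*Proof of Theorem 3(c).* Let $T=tN^\gamma$. We take the limits $N\to\infty$, $D\to\infty$ and $\omega\to\infty$, in this order. By Lemma 11, $\mathbb EM_T\le C_t\omega^\gamma$. So an error that vanishes in each window under the first two limits also vanishes after summation over the windows.

**Step 1: the flux into bottlenecks.** Dynkin's formula for $e$ on the free intervals gives
$$\sum_{\sigma_k\le T}e(\sigma_k)=N^{-\gamma}\int_0^T\mathbf 1_{\{r\text{ free}\}}\chi(\xi_r,V_r/N)\,dr+\text{error}.$$
By Lemma 11, the error has three small parts:

- the other boundary terms have expectation $O(\omega^{-\gamma})$;
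- the remainder in (9) contributes $O(\omega^{-1})$ in expectation, by the bound with $p=\gamma+1$;
- the martingale has variance $O(\omega^{-\gamma})$, by the bound with $p=2\gamma$.

With (12), we obtain
$$\sum_{\sigma_k\le tN^\gamma}e(\sigma_k)-J\big(t\wedge\zeta N^{-\gamma}\big)\to0\quad\text{in probability}. \tag{23}$$

**Step 2: the marks of the windows.** Give an unsuccessful window the mark $\dagger$. At the end of a successful window, take a fresh uniform sample of $n$ individuals. Mark the window with their partition by ancestors at time $\sigma_k$.

For fixed $\omega$ and $D$, there are finitely many starting states. As $N\to\infty$, the process in a window can be coupled with the linear process, with probability tending to one.

As $D\to\infty$, the linear process is either extinct or arbitrarily large at time $D-m-1$, for any fixed $m$. So with high probability an unsuccessful window ends in extinction, and a successful one ends with $m$ good blocks of arbitrarily large population.

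In these two limits, the conditional probability of a nontrivial mark $a$ given $\mathcal F_{\sigma_k}$ tends to $p_a(\sigma_k)$. By Proposition 12, this equals $(q_a+o(1))e(\sigma_k)$ as $\omega\to\infty$. Hence, by (23), the compensator of the marks $a$ is asymptotic to $Jq_a(t\wedge\zeta N^{-\gamma})$.

Point processes with no simultaneous points, whose compensators converge in probability to deterministic linear functions, converge to independent Poisson processes [3]. We apply this after continuing the marks beyond $\zeta$ by independent Poisson processes. On the time scale $N^\gamma$, the nontrivial marks thus converge to independent Poisson processes of rates $Jq_a$, stopped at the first $\dagger$.

Extinction can only occur inside a window. This proves the statement on the extinction time.

**Step 3: the genealogy.** Take a sample at time $T$. Cut each free interval into unit blocks, starting from its left endpoint. By Lemma 6, (18) and Lemma 11 with $p=1$, a merger occurs at a free time with probability $O(\omega^{\gamma-1})$.

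At most two windows start in $[T-D,T]$. By the last assertion of Proposition 12, they cause a merger in the sample, or leave fewer than $n$ individuals at time $T$, with probability $O(\omega^{-\gamma})+o(1)$.

Given $\mathcal G$, the marks are independent. Also given $\mathcal G$, the lineages of the sample, recorded with their classes, form a Markov chain backward in time. Suppose that $b$ lineages enter a completed successful window. By Lemma 7, whatever their classes, the partition they induce across the window has nearly the law of the mark restricted to $[b]$.

We can therefore couple the genealogy with the successive coagulation by the marks, in reverse order, so that the two agree with probability tending to one.

In the limit, the partition marks form Poisson processes that are independent of the first $\dagger$ and invariant under time reversal. Conditionally on survival, their coagulation is the coalescent with rates $Jq_\eta$. Proposition 12 gives the positivity of the rate of a total merger. ∎
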